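\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\up}[1]{{}^{*}#1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cen}[1]{\lvert #1\rvert_{\mathrm c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nint}[1]{\lfloor #1\rceil}
\newcommand{\fr}[1]{\langle #1\rangle}
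\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\wid}{width}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\numberwithin{equation}{section}

\begin{document}

\title{Salem numbers, sumsets, and generalised polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski and Konieczny proved that the set $E$ of values of a linear recurrent sequence of Salem type is the zero set of a generalised polynomial. We prove that the same is true of every set that is first-order definable in $(\ZZ,+,E)$, and in particular of all iterated sumsets and difference sets of $E$. The indices of the summands may be subject to any condition expressible in Presburger arithmetic. The result also holds for quadratic units, where it covers the values of arbitrary polynomials at tuples of Fibonacci numbers. We also show that every subset of $E$ is a generalised polynomial set, which answers a question of Byszewski and Konieczny.
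\end{abstract}

\maketitle

\section{Introduction}

A generalised polynomial is a function that can be written using real constants, the variables, sums, products, and integer parts. A subset of $\ZZ^m$ is called generalised polynomial if its characteristic function is of this kind. Bergelson and Leibman \cite{BL} described bounded generalised polynomials in terms of translations on nilmanifolds. This gives good control of generalised polynomial sets up to density zero, but says much less about sparse sets.

Linear recurrences are the main source of natural sparse examples. The Fibonacci numbers form a generalised polynomial set, whereas the powers of an integer $k\geq2$ do not \cite{Kon}. Recall that a real algebraic integer $\beta>1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc, and a \emph{Salem number} if they lie in the closed unit disc and at least one lies on the circle. We say that a sequence is \emph{of type $\beta$} if it satisfies the linear recurrence whose characteristic polynomial is the minimal polynomial of $\beta$. The Pisot cases of the next result come from \cite{BK18,AK}, and the Salem case is the main theorem of \cite{BK23}.

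\begin{theorem}\label{thm:known}
Let $\beta$ be a Salem number, a quadratic Pisot unit, or a cubic Pisot unit that is not totally real. The set of values of any integer sequence of type $\beta$ is generalised polynomial.
\end{theorem}

Generalised polynomial sets are closed under Boolean operations, but not under projections. For instance, the graph of $n\mapsto n^2$ is generalised polynomial, while the set of squares is not \cite{AK}. Thus Theorem \ref{thm:known} gives no information even about sums of two terms of the sequence. We show that for Salem numbers and quadratic units one may nevertheless form arbitrary sums. A subset of $\ZZ^k$ is \emph{Presburger} if it is a finite union of sets given by finitely many congruences and linear inequalities with integer coefficients. By Presburger's theorem, these are exactly the sets definable in $(\ZZ,+,<)$.

\begin{alphatheorem}\label{thm:A}
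Let $\beta$ be a Salem number or a quadratic Pisot unit. Let $(n^{(1)}_i)_{i=0}^\infty,\dots,(n^{(k)}_i)_{i=0}^\infty$ be $\ZZ^m$-valued sequences of type $\beta$, and let $\Pi\subset\NN_0^k$ be a Presburger set. Then
\[
 \bigl\{n^{(1)}_{i_1}+\dots+n^{(k)}_{i_k} \bigm| (i_1,\dots,i_k)\in\Pi\bigr\}
\]
is a generalised polynomial subset of $\ZZ^m$.
\end{alphatheorem}

The case $k=m=1$, $\Pi=\NN_0$ contains \cite[Thm.\ A]{BK23}. As another example, for each $k$ the integers with exactly $k$ terms in their Zeckendorf expansion form a generalised polynomial set. We are not aware of an earlier proof of this even for $k=2$.

Theorem \ref{thm:A} deals with existential quantifiers over the indices. It is general enough to imply the same conclusion for arbitrary quantifiers, over both indices and integers.

\begin{alphatheorem}\label{thm:B}
Let $\beta$ be a Salem number or a quadratic Pisot unit, and let $E$ be the set of values of an integer sequence $(n_i)_{i=0}^\infty$ of type $\beta$. Every subset of $\ZZ^m$ that is first-order definable with parameters in $(\ZZ,+,E)$ is generalised polynomial. The same holds for subsets of $\ZZ^m$ definable in the structure with two sorts $(\ZZ,+)$ and $(\NN_0,+,<)$, connected by the map $i\mapsto n_i$.
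\end{alphatheorem}

One cannot add the order on the first sort, since $\NN$ is not a generalised polynomial subset of $\ZZ$ (see \cite[\S2.3]{BK23}). We derive both theorems from a statement about generalised polynomials on number fields, a notion introduced in \cite{BK23}.

\begin{alphatheorem}\label{thm:C}
Let $\beta$ be a Salem number or a quadratic Pisot unit, and let $K=\QQ(\beta)$. Let $F$ be an $m$-tuple of Laurent polynomials over $K$ in $k$ variables, and let $\Pi\subset\ZZ^k$ be a Presburger set. Then $\{F(\beta^{i_1},\dots,\beta^{i_k})\mid i\in\Pi\}$ is a generalised polynomial subset of $K^m$.
\end{alphatheorem}

In the quadratic case it follows that the sum in Theorem \ref{thm:A} can be replaced by any polynomial (Corollary \ref{cor:quadratic}).

The argument in \cite{BK23} rests on the fact that the powers of $\beta$ are units, and so can be recognised by polynomial equations and congruences. Sums of powers are in general not units, and two difficulties appear. The gaps between the exponents may be of several unrelated orders of magnitude, and we have to separate these. Moreover, even when $z=1+\beta^j$ is known, we have to recognise the elements $\beta^iz$ without being able to divide by $z$. We resolve the first difficulty by a dimension count, and the second by constructing a point of a torus whose orbit carries regularly spaced markers at every scale.

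A generalised polynomial set is called \emph{hereditary} if all of its subsets are generalised polynomial. In the Pisot cases of Theorem \ref{thm:known} the set of values is hereditary \cite[Thm.\ C]{BK23}, and \cite[Question 1.2]{BK23} asks about the Salem case. A short argument settles this, and another one shows that $\Pi$ in Theorem \ref{thm:A} cannot be arbitrary.

\begin{alphatheorem}\label{thm:D}
Let $\beta$ be a Salem number or a quadratic Pisot unit, and let $E$ be the set of values of a nonzero integer sequence of type $\beta$. Then $E$ is hereditary. The set $E+E+E$ is generalised polynomial but not hereditary.
\end{alphatheorem}

The set $E+E+E$ has $O((\log N)^3)$ elements in $[-N,N]$. By comparison, the non-hereditary set of \cite[Thm.\ E]{BK23} is obtained by making the density tend to zero very slowly.

We do not settle the problem, raised in \cite{BK23}, of classifying all recurrences whose set of values is generalised polynomial. Our proof also uses the automorphism $\beta\mapsto\pm\beta^{-1}$ of $K$, and so it leaves open the extension of the last case of Theorem \ref{thm:known}.

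\begin{question}
Does Theorem \ref{thm:A} hold for cubic Pisot units that are not totally real?
\end{question}

Section \ref{sec:prelim} collects basic facts. In Section \ref{sec:test} we construct the markers, and in Section \ref{sec:sparse} we show how to cut a sum of powers of $\beta$ into pieces. Theorem \ref{thm:C} is proved in Section \ref{sec:K}, Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:Z}, and Theorem \ref{thm:D} in Section \ref{sec:her}.

\subsection*{Notation}
We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. The notation $A\ll B$ means $A=O(B)$. We write $A\asymp B$ if $A$ and $B$ are positive and $A\ll B\ll A$.

\section{Generalised polynomial maps on number fields}\label{sec:prelim}

\subsection{Maps and sets}
Let $V$ be a finite-dimensional $\QQ$-vector space. The generalised polynomial maps $V\to\RR$ are those obtained from constants and $\QQ$-linear maps by sums, products, and integer parts. A map into a finite-dimensional real or rational vector space is generalised polynomial if its coordinates are. For number fields this agrees with \cite[\S2]{BK23}.

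Generalised polynomial sets are closed under Boolean operations and under preimages by generalised polynomial maps. If $g$ is a real generalised polynomial, then $\{g=0\}$ is a generalised polynomial set, since $g=0$ exactly when $g$ and $\sqrt2g$ are both integers \cite[Prop.\ 2.1]{BK23}. Applying this to $\lfloor (g-a)/(b-a)\rfloor$, we see that $\{g\in I\}$ is generalised polynomial for each bounded interval $I$. Hence, for \emph{bounded} generalised polynomials $g$ and $h$, the set $\{g\leq h\}$ and the maps $\abs g$ and $\max(g,h)$ are generalised polynomial.

\subsection{The field of a Salem number}
Until the end of \S\ref{ssec:certified}, $\beta$ is a Salem number or a quadratic Pisot unit of norm $1$. We put $K=\QQ(\beta)$ and let $\cO$ be its ring of integers. The conjugates of $\beta$ are $\beta$, $\beta^{-1}$, and, in the Salem case, numbers of modulus $1$ that are not roots of unity. Every positive power of $\beta$ is a number of the same kind and generates $K$; see \cite{Smyth}. Let $z\mapsto\bar z$ be the automorphism of $K$ with $\bar\beta=\beta^{-1}$.

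The embeddings of $K$ give coordinates on the algebra $K_\RR=K\otimes_\QQ\RR$. We denote the two real coordinates of $v\in K_\RR$ by $v^+$ and $v^-$, so that $\beta^+=\beta$ and $\beta^-=1/\beta$. The other coordinates are called \emph{central}, and $\cen v$ is their largest modulus (zero if there are none). We put $\norm v=\max(\abs{v^+},\abs{v^-},\cen v)$. A nonzero $z\in\cO$ has norm of modulus at least $1$. Therefore $\norm z\geq1$, and for $B\geq1$ we have
\begin{equation}\label{eq:norm}
 \abs{z^+z^-}\geq B^{-[K:\QQ]}\qquad\text{if } z\in\cO\setminus\{0\},\ \cen z\leq B.
\end{equation}

Fix a $\ZZ$-basis of $\cO$. For $v\in K_\RR$ let $\nint v\in\cO$ be obtained by rounding the coefficients of $v$ in this basis, and let $\fr v=v-\nint v$. Both maps are generalised polynomial, and the second is bounded and $\cO$-periodic. We fix $0<\eta<1/4$ such that $\fr v=v$ whenever $\norm v\leq\eta$.

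\begin{lemma}\label{lem:powers}
The group $\beta^\ZZ$ is a generalised polynomial subset of $K$.
\end{lemma}
\begin{proof}
The set $\{\beta^i\mid i\in\NN_0\}$ is generalised polynomial by \cite[Lem.\ 3.1 and 5.3]{BK23}, and so is its image under $z\mapsto\bar z$.
\end{proof}

\begin{lemma}\label{lem:box}
There is a constant $C_K$ such that every product of intervals and discs in $K_\RR$ of volume at least $C_K$ contains a point of $\cO$.
\end{lemma}
\begin{proof}
By Dirichlet's unit theorem, multiplication by a suitable unit makes all the radii comparable. It preserves both the volume and $\cO$.
\end{proof}

\section{Recognising quotients}\label{sec:test}

In this section we construct a generalised polynomial set of pairs $(g_1,g_2)$ on which $g_1/g_2\in\beta^\ZZ$. It is defined in terms of a point $x\in K_\RR$ whose expansion in base $\beta$ is modelled on a Toeplitz sequence. For each $n$, after a part of period $M^n$ has been removed, what remains consists of short blocks at the multiples of $M^{n+1}$, all with the same beginning. Multiplication by $\beta$ does not contract the central coordinates, so we have to make them small by cancellation. From now on, $\delta=10^{-3}$.

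\begin{proposition}\label{prop:marker}
There exist a positive integer $M$ divisible by $10^5$, points $x,x_1,x_2,\ldots\in K_\RR$, and real numbers $\omega_1,\omega_2,\dots$ with the following properties, where $P_n=M^n$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item For all $n\geq1$ we have $\beta^{-P_n}\leq\abs{\omega_n}\leq1$ and $(\beta^{P_n}-1)(x-x_n)\in\cO$.
\item For all $n,k\geq1$ there is $v=v(n,k)\in x_n+\cO$ such that, with $P=P_{n+1}$,
\[
 v^+=\omega_n\beta^{-kP}\bigl(1+O(\beta^{-\delta P})\bigr),\qquad
 v^-=O\bigl(\beta^{(k-1+2\delta)P}\bigr),\qquad \cen v=O(M^{-n}).
\]
\end{enumerate}
The implicit constants do not depend on $n$ or $k$.
\end{proposition}

\begin{proof}
By Baker's theorem \cite[Thm.\ 3.1]{Baker}, there is $\kappa\geq0$ such that $\abs{1-\alpha^P}\geq P^{-\kappa}$ for all integers $P\geq2$ and all conjugates $\alpha$ of $\beta$ of modulus $1$. Let $M$ be a large multiple of $10^5$ with $\beta^M\geq4$. Put $D=\delta M$ and $z_n=\beta^{-P_n}$.

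Consider the $2^D$ sums $\sum_{l\in J}z_n^l$ with $J\subset\{D,\dots,2D-1\}$. Their central coordinates lie in a polydisc of radius $D$, which can be covered by $M^{O(1)}$ sets of diameter at most $M^{-\kappa-1}$. If $M$ is large enough, the pigeonhole principle gives for every $n\geq 1$ coefficients $q_{n,l}\in\{0,\pm1\}$, not all zero, such that
\[
 q_n=\sum_{D\leq l<2D}q_{n,l}z_n^l\qquad\text{satisfies}\qquad\cen{q_n}\leq M^{-\kappa-1}.
\]
Put $q_{n,l}=0$ for other $l$. As $z_n^+\leq1/4$, we have $\beta^{-2DP_n}\leq\abs{q_n^+}\leq1/3$ and $\abs{q_n^-}\leq\beta^{2DP_n}$. By induction, $w_n=q_1\cdots q_{n-1}\in\cO$ satisfies
\[
 \beta^{-P_n}\leq\abs{w_n^+}\leq3^{1-n},\qquad\abs{w_n^-}\leq\beta^{P_n},\qquad\cen{w_n}\leq M^{-(\kappa+1)(n-1)}.
\]
It follows that the series
\[
 x_n=\sum_{j\geq n}\frac{w_j}{1-z_{j+1}}
\]
converges in every coordinate, and $x_n\to0$. Take $x=x_1$ and $\omega_n=w_n^+$. Since $1-z_{j+1}$ divides $\beta^{P_n}-1$ for $j<n$, we obtain (i).

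For $n\geq1$ and $k\geq0$ define $\varepsilon_{n,k}\in\{0,\pm1\}$ by recursion on the second index:
\[
 \varepsilon_{n,Mk}=1,\qquad\varepsilon_{n,Mk+l}=q_{n,l}\,\varepsilon_{n+1,k}\quad(0<l<M).
\]
Put $v_{n,k}=x_n-w_n\sum_{0\leq l<k}\varepsilon_{n,l}z_n^l\in x_n+\cO$. Grouping the terms in blocks of length $M$ gives
\begin{equation}\label{eq:rec}
 v_{n,Mk}=\frac{w_nz_{n+1}^k}{1-z_{n+1}}+v_{n+1,k}.
\end{equation}
We claim that $v(n,k)=v_{n,Mk}$ satisfies (ii). By \eqref{eq:rec}, for all $k\geq 0$,
\[
 \cen{v_{n,k}}\leq(M+P_{n+1}^\kappa)\cen{w_n}+\cen{v_{n+1,\lfloor k/M\rfloor}}.
\]
The first term is $O(M^{-n})$. Iterating and using $v_{j,0}=x_j\to0$, we get $\cen{v_{n,k}}=O(M^{-n})$.

Next, $s$ applications of \eqref{eq:rec} give
\[
 v_{n,M^s}=z_{n+s}(x_n-x_{n+s})+x_{n+s}-w_{n+s}.
\]
Hence $v_{n,M^s}^+\to0$ as $s\to\infty$, and so $v_{n,k}^+=\omega_n\sum_{l\geq k}\varepsilon_{n,l}\beta^{-lP_n}$. The estimate for $v^+$ follows, because $\varepsilon_{n,Mk}=1$ and the next $D-1$ coefficients vanish. Finally, if $l<Mk$ and $\varepsilon_{n,l}\neq0$, then $l\leq M(k-1)+2D-1$. Together with $\abs{w_n^-}\leq\beta^{P_n}$ this gives the estimate for $v^-$.
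\end{proof}

We fix these objects and put $L=M/10$. Given $B\geq1$ and $\mu_0>0$, let $\cT(B,\mu_0)$ be the set of pairs $(g_1,g_2)$ of nonzero elements of $\cO$ such that the quantities
\[
 s_j=\fr{g_jx},\qquad\mu=\max\bigl(\abs{s_1^+},\abs{s_1^-},\abs{s_2^+},\abs{s_2^-}\bigr)
\]
satisfy, for $j=1,2$,
\begin{gather}
 \abs{g_j^-}\leq1,\qquad\cen{g_j}\leq B,\qquad\cen{s_j}\leq\eta,\qquad0<\mu\leq\mu_0,\label{eq:T1}\\
 \mu\,\abs{g_j^+g_j^-}^L\leq1,\qquad\abs{s_1^+-s_2^+}^L\leq\mu^2\abs{s_1^+}^L.\label{eq:T2}
\end{gather}
Since $L$ is even, each condition says that certain generalised polynomials lie in bounded intervals, or compares two bounded generalised polynomials. So $\cT(B,\mu_0)$ is a generalised polynomial subset of $K^2$.

\begin{proposition}\label{prop:test}
For each $B\geq1$ there is $\mu_0>0$ such that $g_1/g_2\in\beta^\ZZ$ for all $(g_1,g_2)\in\cT(B,\mu_0)$.
\end{proposition}

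\begin{proof}
Implicit constants may depend on $B$. Write $\mu=\beta^{-\lambda}$, choose $n$ with $P_{n+1}\leq100\lambda<P_{n+2}$, and put $P=P_{n+1}$ and $W=\lambda/L$. By taking $\mu_0$ small we can make $\lambda$, $n$, and $W$ as large as we wish. Note that
\[
 P_n\leq\delta P\leq\lambda/10,\qquad W\leq\min(\lambda,P)/10.
\]

Fix $j$ and write $\abs{g_j^-}=\beta^{-e}$, where $e\geq0$. By \eqref{eq:norm} and \eqref{eq:T2} we have $\beta^e\ll\abs{g_j^+}\leq\beta^{e+W}$. The intervals
\[
 I_k=\bigl[(k-1+3\delta)P,\ (k-2\delta)P-W\bigr],\qquad k\geq1,
\]
have length at least $P/2$, and they cover $[0,\infty)$ except for gaps of length at most $5\delta P+W$. Choose integers $k=k_j\geq1$ and $0\leq t\leq5\delta P+W+1$ with $e+t\in I_k$, and let $v=v(n,k)$.

Let $t'\in\{t,t+P_n\}$. Since $t'\leq0.7\lambda+1$, we have $\norm{\beta^{t'}s_j}\leq\eta$. By Proposition \ref{prop:marker}(ii), the real coordinates of $\beta^{t'}g_jv$ are $O(\beta^{-\delta P})$ and the central ones are $O(M^{-n})$, so also $\norm{\beta^{t'}g_jv}\leq\eta$. Therefore
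\[
 \norm{\beta^t(\beta^{P_n}-1)(s_j-g_jv)}\leq4\eta<1.
\]
The element on the left belongs to $\cO$, because $s_j-g_jv\in g_j(x-x_n)+\cO$. Hence it is zero, and $s_j=g_jv$.

In particular $\abs{s_j^+}\gg\beta^{e-P_n-kP}$, where $e\geq(k-1)P-P/5-1$. This gives $\lambda\leq2P$, and so $2W\leq40P/M\leq\delta P$. Put $h_j=\beta^{-k_jP}g_j\in\cO$. We have shown that
\[
 s_j^+=\omega_nh_j^+\bigl(1+O(\beta^{-2W})\bigr),\qquad j=1,2.
\]
Now \eqref{eq:T2} yields $h_2^+=h_1^+(1+O(\beta^{-2W}))$ and $\abs{h_j^+h_j^-}\leq\beta^W$. Consequently,
\[
 \abs{(h_1-h_2)^+(h_1-h_2)^-}\ll\beta^{-2W}\bigl(\abs{h_1^+h_1^-}+\abs{h_2^+h_2^-}\bigr)\ll\beta^{-W}.
\]
As $\cen{h_1-h_2}\leq2B$ and $W$ is large, \eqref{eq:norm} forces $h_1=h_2$.
\end{proof}

\section{Sums of powers}\label{sec:sparse}

Our generalised polynomials will be assembled from finitely many cases, according to the relative sizes of the exponents. An ultrafilter allows us to treat one case at a time.

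\subsection{Germs}
Fix a finite-dimensional $\QQ$-vector space $V$, a set $Y\subset V$, and an ultrafilter $\cU$ on $Y$. A \emph{germ} is a function on $Y$, considered up to equality on a member of $\cU$. We write $\up\ZZ$, $\up\RR$, $\up K$, $\up\cO$ for the rings of germs with the indicated values. A relation between germs holds if it holds pointwise on a member of $\cU$. In particular, Proposition \ref{prop:marker} applies when $n$ and $k$ are germs.

For real germs, $A=O(B)$ means that $\abs A\leq CB$ for some constant $C>0$, and $A=o(B)$ means that this holds for every constant $C>0$. A germ that is not $O(1)$ is \emph{infinite}. A germ with finitely many values is constant, so the bounded elements of $\up\ZZ$ and $\up\cO$ are constant.

A \emph{neighbourhood} is a generalised polynomial set $U\subset V$ with $U\cap Y\in\cU$. It need not be contained in $Y$. A germ is \emph{expressible} if it is the germ of a generalised polynomial map on $V$. The expressible elements of $\up K$ form a $K$-algebra $S$, which is stable under $f\mapsto\bar f$.

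\subsection{Sparse elements}
An element $f\in\up K$ is \emph{sparse} if
\[
 f=c_1\beta^{e_1}+\dots+c_r\beta^{e_r}
\]
with $r\in\NN_0$, $c_j\in K$, and $e_j\in\up\ZZ$. After merging terms, we may assume that the $c_j$ are nonzero and that the $e_j$ are distinct in the totally ordered group $G=\up\ZZ/\ZZ$. We call their classes the \emph{exponents} of $f$. In estimates we treat elements of $G$ as germs defined up to $O(1)$. If $r\geq1$, let $\tp f$ and $\bt f$ be the largest and the smallest exponent, and let $\wid f=\tp f-\bt f$. Then
\[
 \abs{f^+}\asymp\beta^{\tp f},\qquad\abs{f^-}\asymp\beta^{-\bt f},\qquad\cen f=O(1),
\]
and $qf\in\up\cO$ for some $q\in\NN$. In particular $f\neq0$, which shows that the exponents are well defined. Thus the sparse elements form a $G$-graded $K$-algebra with one-dimensional components, and $\tp$ and $\bt$ are additive on products. We write $f_{>0}$ for the sum of the terms of $f$ whose exponent is positive in $G$.

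\begin{lemma}\label{lem:trunc}
Let $f$ be sparse. If some expressible real germ equals $f^++O(1)$, then $f_{>0}\in S$. In particular, this holds if $f\in S$.
\end{lemma}
\begin{proof}
Let $\rho$ be the given germ and choose $q\in\NN$ with $qf_{>0}\in\up\cO$. We have $(qf_{>0})^+=q\rho+O(1)$, and the other coordinates of $qf_{>0}$ are bounded. So $qf_{>0}-\nint{(q\rho,0,\dots,0)}$ is a bounded element of $\up\cO$, and hence a constant.
\end{proof}

The next lemma lets us look up one real number for each order of magnitude. Lacunary series are used for related purposes in \cite[Ex.\ 3.4.2]{BL} and \cite[Thm.\ C]{BK18}.

\begin{lemma}\label{lem:table}
Let $\nu\in\up\ZZ$ be positive and infinite, and let $f\in S$ be sparse and nonzero with $\bt f\asymp\tp f\asymp P_\nu$. Let $(\theta_n)_{n\geq1}$ be a sequence of real numbers with $f^+\theta_\nu=o(1)$. Then for every constant $C>0$ some expressible real germ equals $f^+\theta_\nu+O(\beta^{-CP_\nu})$.
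\end{lemma}
\begin{proof}
We may assume that $f\in\up\cO$. There is a constant $c>0$ with $\abs{\theta_\nu}\leq\beta^{-cP_\nu}$. Replacing some $\theta_n$ by $0$, without changing $\theta_\nu$, we may assume that $\abs{\theta_n}\leq\beta^{-cP_n}$ for all $n$. Choose a constant $C_1$ with $C_1P_\nu\geq\tp f+CP_\nu$. By Lemma \ref{lem:box}, there are a constant $C_2$ and elements $b_n\in\cO$ with
\[
 \abs{b_n^+-\theta_n}\leq\beta^{-C_1P_n},\qquad\cen{b_n}\leq\beta^{-P_n},\qquad\abs{b_n^-}\leq\beta^{C_2P_n}.
\]
Choose $N\in\NN$ with $cM^N\geq C_1$ and $C_2P_{\nu-N}\leq\frac12\bt f$. The residue of $\nu$ modulo $N$ is constant, and in the following sums $n$ runs over that residue class. Let $\xi\in K_\RR$ have $\xi^-=0$, and let its other coordinates be those of $\sum_nb_n$. The germ $v=\xi-\sum_{n<\nu}b_n$ satisfies
\[
 v^+=\theta_\nu+O(\beta^{-C_1P_\nu}),\qquad v^-=O(\beta^{C_2P_{\nu-N}}),\qquad\cen v=o(1).
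\]
Hence $\norm{fv}=o(1)$ and $\fr{f\xi}=fv$. The germ $\fr{f\xi}^+$ is as required.
\end{proof}

\subsection{Cutting}\label{ssec:cut}
In this subsection we fix a sparse $g\in S$ with at least two exponents. Let $R=\wid g$, which is infinite, and let $\Delta=\Delta(g)\subset G$ be the group generated by the differences of the exponents of $g$. It is free abelian of finite rank, and its elements are $O(R)$. The subgroup $\Delta'=\{e\in\Delta\mid e=o(R)\}$ contains no nonzero multiple of $R$, so it has smaller rank.

A nonzero sparse element is \emph{narrow} if its exponents lie in one coset of $\Delta'$. Narrow elements have width $o(R)$, and they are closed under products and under $f\mapsto\bar f$. By a \emph{separated sum} we mean a sum $h_1+\dots+h_s$ of narrow elements with $\bt h_{l+1}-\tp h_l\asymp R$ for all $l<s$. Every nonzero sparse element with exponents in one coset of $\Delta$ is a separated sum.

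Lemma \ref{lem:table} needs an element all of whose exponents have the same order of magnitude. We find one by counting dimensions through lowest terms, as in the theory of Newton--Okounkov bodies \cite{KK}.

\begin{lemma}\label{lem:count}
There is a nonzero sparse $f\in S$ with exponents in $\Delta$ and $\bt f\asymp R$.
\end{lemma}
\begin{proof}
Let $A$ be the algebra of sparse elements of $S$ with exponents in $\Delta$, and let $A_+$ consist of those elements of $A$ whose exponents are all positive. By Lemma \ref{lem:trunc},
\[
 A=\overline{A_+}\oplus K\oplus A_+.
\]
Let $H$ be the group generated by all $\bt f$ with $0\neq f\in A_+$, and let $r$ be its rank. If the lemma fails, then $H\subset\Delta'$.

Identify $\Delta$ with a lattice in a Euclidean space. For $n\in\NN$ let $A(n)$ and $A_+(n)$ be the subspaces of elements whose exponents have Euclidean norm at most $n$. By Gaussian elimination, the dimension over $K$ of such a space is the number of values that $\bt$ takes on it. So $\dim A_+(n)=O(n^r)$ as $n\to\infty$, and
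\[
 \dim A(n)=2\dim A_+(n)+1=O(n^r).
\]
On the other hand, choose $f_1,\dots,f_r\in A_+$ such that the $\bt f_j$ are linearly independent, and let $f_0=g\bar g\in A$. Since $\bt f_0=-R$ and $H\subset\Delta'$, the elements $\bt f_0,\dots,\bt f_r$ are linearly independent. For a suitable $c>0$, the products $f_0^{a_0}\cdots f_r^{a_r}$ with $0\leq a_j\leq cn$ lie in $A(n)$, and $\bt$ takes distinct values on them. Thus $\dim A(n)\gg n^{r+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ruler}
For every constant $\varepsilon>0$ there are a germ $p$ of the form $P_\nu$, with $p\asymp R$ and $p\leq\varepsilon R$, and a narrow $u\in S\cap\up\cO$, such that $\beta^pu\in S$ and all exponents of $u$ lie in $[p/2,3p]$.
\end{lemma}
\begin{proof}
Take $f$ from Lemma \ref{lem:count}. Write $f^2=f_1+f_2$, where $f_1$ is narrow, $\tp f_1=2\tp f$, and all exponents of $f_2$ are at most $2\tp f-cR$ for some constant $c>0$. Choose $p=P_\nu\asymp R$ with $4p\leq\min(\varepsilon R,cR,\tp f)$, and a constant integer $a$ with $p\leq2\tp f-ap\leq2p$.

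Let $b\in\{a-1,a\}$. Then $bp\geq\tp f+p$, so Lemma \ref{lem:table} applies with $\theta_n=\beta^{-bP_n}$. Taking $C$ large and multiplying by $f^+$, we find an expressible germ equal to $(\beta^{-bp}f^2)^++O(1)$. By Lemma \ref{lem:trunc}, the element $(\beta^{-bp}f^2)_{>0}=\beta^{-bp}f_1$ belongs to $S$. We let $u$ be a suitable integer multiple of $\beta^{-ap}f_1$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $h=h_1+\dots+h_s\in S$ be a separated sum whose exponents are $O(R)$. Then there is a narrow $d\in S$ such that $dh_l\in S$ for all $l$.
\end{lemma}
\begin{proof}
Take $p$ and $u$ from Lemma \ref{lem:ruler}, with $10p$ smaller than all the gaps $\bt h_{l+1}-\tp h_l$. Put $u_a=u^a$ for $a\geq0$ and $u_a=\bar u^{-a}$ for $a<0$. For constant $a$, the exponents of $u_a$ are $a\tp u+o(R)$. Given $l<s$, choose a constant $a$ with $\tp h_l+p\leq a\tp u\leq\bt h_{l+1}-p$. By Lemma \ref{lem:trunc},
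\[
 (u\bar u)^{\abs a}(h_{l+1}+\dots+h_s)=u_a\cdot(u_{-a}h)_{>0}\in S.
\]
So we can take for $d$ a large power of $u\bar u$.
\end{proof}

\section{Salem numbers: Number fields}\label{sec:K}

\subsection{Certified exponents}\label{ssec:certified}
We keep the notation of Section \ref{sec:sparse}. So far we have controlled generalised polynomials only on members of $\cU$, which are subsets of $Y$. To exclude points outside $Y$, we need statements that hold on entire neighbourhoods.

We say that $e\in\up\ZZ$ is \emph{certified} if there are generalised polynomial maps $a,b\colon V\to K$ with sparse germs, and a neighbourhood $U$, such that $b\neq0$ and $a/b\in\beta^\ZZ$ everywhere on $U$, and the germ of $a/b$ is $\beta^e$. We then define $\tilde e\colon U\to\ZZ$ by $a/b=\beta^{\tilde e}$.

If $a',b'$ are any generalised polynomial maps whose germs have quotient $\beta^e$, then $b'\neq0$ and $ab'=a'b$ on a neighbourhood. So $\tilde e$ is unique up to shrinking $U$. The certified germs form a group containing $\ZZ$, and $e\mapsto\tilde e$ is additive and fixes constants. In particular, it makes sense to say that an element of $G$ is certified.

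\begin{lemma}\label{lem:divide}
Let $f$ and $g$ be nonzero sparse elements. If all exponents of $f$ and of $fg$ are certified, then so are all exponents of $g$.
\end{lemma}
\begin{proof}
Group the terms of $g$ according to the cosets of the group of certified exponents. Multiplication by $f$ preserves this decomposition and is injective.
\end{proof}

\begin{proposition}\label{prop:main}
Every exponent of a sparse element $g\in S$ is certified.
\end{proposition}

The idea is to use the markers to move $g$ by a certified power of $\beta$ to a position comparable to its width. There it can be cut into narrow pieces, to which we apply induction.

\begin{proof}
We use induction on the rank of $\Delta(g)$. If the rank is zero, then $g=c\beta^e$ with $c\in K^\times$, and $e$ is certified by Lemma \ref{lem:powers}. Otherwise we use the notation of \S\ref{ssec:cut}. By the inductive hypothesis, narrow elements of $S$ have certified exponents. Replacing $g$ by an integer multiple of $g$ or of $\bar g$, we may assume that $g\in\up\cO$ and $\tp g\geq0$.

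Take $p$ and $u$ from Lemma \ref{lem:ruler} with $p\leq R$. Choose $\nu$ with $P_\nu\asymp R$ and $P_\nu\geq10R$, and put $P=P_{\nu+1}$. Then $N=P_\nu/p$ is a constant integer, and $\delta P\geq100P_\nu$.

\smallskip\noindent\emph{Step 1: Reading a marker.}
Let $k\geq1$ be an integer germ. Suppose that $f\in(\beta^{P_\nu}-1)\,\up\cO$ is sparse and nonzero, and that its exponents are within $\delta P$ of $(k-\frac12)P$. By Proposition \ref{prop:marker}, $fx\in f\,v(\nu,k)+\up\cO$ and $\norm{f\,v(\nu,k)}=o(1)$. Hence $s=\fr{fx}$ equals $f\,v(\nu,k)$, and
\begin{equation}\label{eq:read}
 s^+=\omega_\nu\beta^{-kP}f^+\bigl(1+O(\beta^{-\delta P})\bigr),\qquad
 \abs{s^+}\geq\beta^{-P},\qquad\abs{s^\pm}\leq\beta^{-P/3},\qquad\cen s=o(1).
\end{equation}
For a constant integer $a\geq N$, the element
\[
 \psi=(\beta^{P_\nu}-1)u^a=(\beta^pu)^Nu^{a-N}-u^a
\]
is a difference of two narrow elements of $S$. We have $\wid(\psi g)=P_\nu+R+o(R)$ and $\bt(\psi g)=a\bt u+\bt g$. Since $P\asymp p$ and $\bt g\geq-R$, we can choose the constant $a$ and an integer germ $k\geq1$ so that $\bt(\psi g)$ is within $3p$ of $(k-\frac12)P$. All exponents of $\psi g$ are then within $2P_\nu$ of $(k-\frac12)P$, and \eqref{eq:read} applies to $f=\psi g$.

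\smallskip\noindent\emph{Step 2: Moving $g$.}
Apply Lemma \ref{lem:table} to $u$ with $\theta_n=\beta^{-2P_n}/\omega_n$. This is allowed, as $\beta^{-2P_\nu}\leq\abs{\theta_\nu}\leq\beta^{-P_\nu}$, and it gives an expressible germ $\rho=u^+\theta_\nu(1+O(\beta^{-\delta P}))$. Choose a constant integer $b\geq1$ such that
\[
 h=\beta^{-kP-2P_\nu}u^b\psi g
\]
satisfies $p\leq\bt h\leq5p$. Then $\tp h\leq3P_\nu<\delta P$, and by \eqref{eq:read},
\[
 \rho\,(u^+)^{b-1}\fr{\psi gx}^+=h^+\bigl(1+O(\beta^{-\delta P})\bigr)=h^++O(1).
\]
Lemma \ref{lem:trunc} gives $h=h_{>0}\in S$. With the constant integer $c=(P+2P_\nu)/p$, put
\[
 g_1=(u\bar u)^{b+c}\psi g,\qquad g_2=\bar u^{\,b+c}(\beta^pu)^ch.
\]
Both belong to $S$, and $g_1=\beta^{(k-1)P}g_2$.

\smallskip\noindent\emph{Step 3: Certifying the move.}
The exponents of $u\bar u$ are $o(R)$. So \eqref{eq:read} applies to $g_1$ with the index $k$, and to $g_2$ with the index $1$. In the notation of Section \ref{sec:test} we obtain
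\[
 \beta^{-P}\leq\mu\leq\beta^{-P/3},\qquad s_2^+=s_1^+\bigl(1+O(\beta^{-\delta P})\bigr).
\]
Condition \eqref{eq:T1} holds for some constant $B$ and every constant $\mu_0>0$. Since $\wid g_j\leq2P_\nu$, we have $\abs{g_j^+g_j^-}^L\ll\beta^{P/5}$. Together with $\delta L\geq10$, this gives \eqref{eq:T2}. Thus, if we represent $g_1$ and $g_2$ by generalised polynomial maps, the preimage of $\cT(B,\mu_0)$ is a neighbourhood. By Proposition \ref{prop:test}, $(k-1)P$ is certified.

\smallskip\noindent\emph{Step 4: Conclusion.}
The element $g_2$ is the product of $(\beta^{P_\nu}-1)g$ and a narrow element. As $P_\nu\geq10R$, it is a separated sum, and its exponents are $O(P)=O(R)$. Let $d$ be given by Lemma \ref{lem:cut}. Then $d$ and $dg_2$ are sums of narrow elements of $S$, so their exponents are certified. By Lemma \ref{lem:divide} the exponents of $g_2$ are certified, and by Step 3 so are those of $g_1$. Finally, $(u\bar u)^{b+c}\psi$ is a difference of two narrow elements of $S$. Another application of Lemma \ref{lem:divide} finishes the proof.
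\end{proof}

We also need to verify inequalities between exponents.

\begin{proposition}\label{prop:sign}
If $e$ is certified and $e\geq0$, then $\tilde e\geq0$ on a neighbourhood.
\end{proposition}
\begin{proof}
This is clear if $e$ is constant, so let $e$ be infinite. There are nonzero sparse $g\in S$ with $\beta^eg\in S$. Choose one for which $\Delta(g)$ has the least rank. We claim that $R=\wid g$ is $o(e)$.

If not, then $R$ is infinite and $e=O(R)$. Write $g\bar g$ as a separated sum $h_1+\dots+h_s$. Apply Lemma \ref{lem:cut} to $g\bar g$ and to $\beta^eg\bar g$, and multiply the two resulting elements. This gives a narrow $d$ with $dh_1\in S$ and $\beta^edh_1\in S$. As $dh_1$ is narrow, this contradicts the choice of $g$.

We may assume that $g\in\up\cO$. Choose a constant $B\geq1$ with $\cen g\leq B$, and let $a,b$ be generalised polynomial maps with germs $\beta^eg$ and $g$. The germ of $\abs{a^-b^+}$ is $O(\beta^{R-e})=o(1)$. So on a neighbourhood we have
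\[
 b\in\cO\setminus\{0\},\qquad\cen b\leq B,\qquad a=\beta^{\tilde e}b,\qquad\abs{a^-b^+}\leq B^{-[K:\QQ]}.
\]
There $\abs{a^-b^+}=\beta^{-\tilde e}\abs{b^+b^-}$, and \eqref{eq:norm} gives $\tilde e\geq0$.
\end{proof}

\subsection{Images of Presburger sets}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Images of Presburger sets under integer linear maps are Presburger. Introducing one variable for each monomial of $F$, we may therefore assume that the set in question is
\[
 Y=\{c_1\beta^{i_1}+\dots+c_k\beta^{i_k}\mid i\in\Pi\}\subset V=K^m,
\]
where $c_j\in K^m$. Suppose that $Y$ is not generalised polynomial. Then it is not a finite union of generalised polynomial sets, so there is an ultrafilter $\cU$ on $Y$ that contains no generalised polynomial subset of $V$. We will reach a contradiction by finding a neighbourhood contained in $Y$.

Choose a representation of each point of $Y$. This writes the germ $y$ of the identity map as $\sum_jc_j\beta^{i_j}$ with $i_j\in\up\ZZ$. Whenever $i_j-i_l$ is constant, add this equation to the definition of $\Pi$ and merge the two terms. Then discard the terms with zero coefficient, and project $\Pi$ to the remaining coordinates.

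The resulting Presburger set is a finite union of sets, each given by linear inequalities and by fixing all residues modulo some even $N$. One of these sets contains our germ. We substitute $i_j=Ne_j+r_j$, where $r_j$ are these residues, and replace $\beta$ by $\beta^N$. Now $\beta$ satisfies the assumptions of Section \ref{sec:prelim}, and with new nonzero coefficients $c_j\in K^m$ we have
\[
 y=c_1\beta^{e_1}+\dots+c_r\beta^{e_r}.
\]
Here the $e_j$ are distinct in $G$. They satisfy a finite system of inequalities $\ell(e_1,\dots,e_r)\geq0$, where each $\ell$ is affine with integer coefficients, and every integer solution of this system gives a point of $Y$.

The $m$ coordinates of $y$ are sparse and expressible, and each $e_j$ is an exponent of one of them. By Proposition \ref{prop:main}, all $e_j$ are certified. By Proposition \ref{prop:sign}, there is a neighbourhood $U$ on which $\tilde e_1,\dots,\tilde e_r$ are defined and satisfy the same system. Each $\beta^{\tilde e_j}$ is a quotient of generalised polynomial maps. Clearing denominators, we see that
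\[
 \bigl\{z\in U\bigm| z=c_1\beta^{\tilde e_1(z)}+\dots+c_r\beta^{\tilde e_r(z)}\bigr\}
\]
is a neighbourhood. It is contained in $Y$, which is the desired contradiction.
\end{proof}

\section{Salem numbers: Integers}\label{sec:Z}

From now on $\beta$ is a Salem number or any quadratic Pisot unit. A rational sequence of type $\beta$ has the form $\Tr(c\beta^i)$ with $c\in K$, where $\Tr=\Tr_{K/\QQ}$ \cite[Lem.\ 4.1]{BK23}. Regarding $K$ as a subfield of $\RR$, we have
\begin{equation}\label{eq:dominant}
 \Tr(c\beta^i)=c\beta^i+O(1),\qquad i\geq0.
\end{equation}
We pass from $K$ to $\ZZ$ by inverting the trace up to finitely many choices, as in \cite[\S5]{BK23}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The set in question is $\Tr(Y)$, where $Y=\{\sum_jc_j\beta^{i_j}\mid i\in\Pi\}$ for some $c_j\in K^m$, and the trace is applied to each entry. By Theorem \ref{thm:C}, $Y$ is generalised polynomial. The entries $z$ of the points of $Y$ lie in $q^{-1}\cO$ for a fixed $q\in\NN$, and they are uniformly bounded in all embeddings except the identity. So $qz-\nint{(q\Tr z,0,\dots,0)}$ takes finitely many values. Hence there are generalised polynomial maps $\phi_1,\dots,\phi_s\colon\QQ^m\to K^m$ such that each $y\in Y$ equals $\phi_t(\Tr y)$ for some $t$. It follows that
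\[
 \Tr(Y)=\bigcup_{t=1}^s\{n\in\ZZ^m\mid\phi_t(n)\in Y,\ \Tr\phi_t(n)=n\}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:quadratic}
Let $\beta$ be a quadratic Pisot unit and let $(n_i)_{i=0}^\infty$ be an integer sequence of type $\beta$. For every $F\in\ZZ[X_1,\dots,X_k]$ and every Presburger set $\Pi\subset\NN_0^k$, the set $\{F(n_{i_1},\dots,n_{i_k})\mid i\in\Pi\}$ is generalised polynomial.
\end{corollary}
\begin{proof}
Once the parity of $i$ is fixed, $n_i$ is a Laurent polynomial in $\beta^i$ over $K$. Split $\Pi$ according to parities, apply Theorem \ref{thm:C}, and restrict from $K$ to $\ZZ$.
\end{proof}

Theorem \ref{thm:B} follows from Theorem \ref{thm:A} by elimination of quantifiers. Eliminations of this kind are well known for sparse expansions of $(\ZZ,+)$; see \cite{PS,Conant,LP}. We give the argument because we also allow addition of indices.

\begin{lemma}\label{lem:zeros}
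Let $F(j)=b+\sum_{l=1}^k\Tr(c_l\beta^{j_l})$ for $j\in\NN_0^k$, where $b\in\QQ$ and $c_l\in K$. Then $\{j\mid F(j)=0\}$ is Presburger, and $F$ takes $O((\log N)^k)$ values in $[-N,N]$ for $N\geq2$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. We may assume that all $c_l$ are nonzero. By \eqref{eq:dominant}, there is $C$ such that $\abs{F(j)}\gg\beta^{\max_lj_l}$ whenever all $j_l$ and all $\abs{j_l-j_{l'}}$ with $l\neq l'$ exceed $C$. The remaining $j$ satisfy one of finitely many equations $j_l=c$ or $j_l=j_{l'}+c$ with $0\leq c\leq C$. Each of these reduces $F$ to a function of the same form in fewer variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
It is enough to treat the structure with two sorts. We use $x$ for tuples of variables in $\ZZ$, and $i,j$ for tuples of indices. Call a condition on $(x,i)$ \emph{basic} if it has the form
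\[
 \exists j\quad (i,j)\in\Pi\ \text{ and }\ \Lambda(x)=F(j),
\]
where $\Pi$ is Presburger, $\Lambda$ is an integer linear map to $\ZZ^r$ for some $r\geq0$, and $F(j)=b+\sum_la_ln_{j_l}$ with $a_l,b\in\ZZ^r$. Atomic formulas are basic, and so are conjunctions of basic conditions. Let $\cD$ be the class of Boolean combinations of basic conditions and congruences on $x$. By Theorem \ref{thm:A}, a condition in $\cD$ without free indices defines a generalised polynomial set. So it suffices to show that $\cD$ is closed under existential quantification. We need only consider conditions
\[
 \Phi=C\wedge B_0\wedge\neg B_1\wedge\dots\wedge\neg B_s,
\]
where $C$ fixes the residues of $x$ modulo some integer, and $B_t$ is basic with data $\Pi_t,\Lambda_t,F_t$.

\smallskip\noindent\emph{Quantifying over an index.}
For each $t\geq1$, split into two cases according to whether $\Lambda_t(x)$ is a value of $F_t$. This is a basic condition on $x$ alone. If it fails, then $B_t$ is false. If $\Lambda_t(x)=F_t(j')$, then $B_t$ is equivalent to
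\[
 \exists j\quad(i,j)\in\Pi_t\ \text{ and }\ F_t(j)=F_t(j'),
\]
which is a Presburger condition on $(i,j')$ by Lemma \ref{lem:zeros}. Its negation is Presburger as well. Quantifying existentially over the witnesses $j'$, we find that in each case $B_0\wedge\neg B_1\wedge\dots\wedge\neg B_s$ is equivalent to a single basic condition. Such a condition remains basic when an index is existentially quantified.

\smallskip\noindent\emph{Quantifying over an integer.}
Write $x=(x_1,x')$. Suppose first that $\Lambda_0$ depends on $x_1$. Then $B_0$ implies that $ax_1=\Lambda'(x')+F'(j)$ for some $j$, where $a\neq0$, $\Lambda'$, and $F'$ come from one row of the equation in $B_0$. So $\exists x_1\,\Phi$ says that for some $j$ the number $(\Lambda'(x')+F'(j))/a$ is an integer and satisfies $\Phi$. After this substitution, basic conditions remain basic. Since $(n_i)$ is periodic modulo every positive integer, congruences become Boolean combinations of congruences on $x'$ and on $j$. The previous paragraph now removes the quantifiers over $j$.

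Suppose next that $\Lambda_0$ does not depend on $x_1$. If $\Lambda_t$ depends on $x_1$, then for fixed $(x',i)$ the set of $x_1$ satisfying $B_t$ has density zero, by Lemma \ref{lem:zeros}. Finitely many such sets cannot cover a residue class. So $\exists x_1\,\Phi$ is equivalent to the condition obtained from $\Phi$ by deleting these $\neg B_t$ and the congruence on $x_1$.
\end{proof}

\section{Hereditary and non-hereditary sets}\label{sec:her}

The first part of Theorem \ref{thm:D} uses the classical interpolation property of lacunary sequences \cite{Str}. For the second part we follow the strategy of \cite[\S7]{BK23} and apply the following result.

\begin{theorem}[{\cite[Thm.\ A]{AK}}]\label{thm:complexity}
If $X\subset\ZZ$ is generalised polynomial, then there is $C>0$ such that the word $(1_X(n))_{n=0}^\infty$ has $O(N^C)$ distinct subwords of length $N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:D}]
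Let $(n_i)$ be the sequence. Changing its sign if necessary, we have $n_i=c\beta^i+O(1)$ with $c>0$. Choose $q$ with $\beta^q>5$. Up to a finite set, $E$ is the union of the sets of values of $q$ sequences $m_j=n_{r+qj}$, $j\geq0$, that satisfy $m_{j+1}\geq5m_j>0$. Each of these sets is generalised polynomial by Theorem \ref{thm:A}.

Fix one such sequence and a set $J\subset\NN_0$. Let $A_j$ be the set of real $\xi$ such that the fractional part of $\xi m_j$ lies in $[0,1/4]$ if $j\in J$, and in $[1/2,3/4]$ if $j\notin J$. The components of $A_j$ are closed intervals of length $1/(4m_j)\geq5/(4m_{j+1})$, so each of them contains a component of $A_{j+1}$. Hence there is $\xi\in\bigcap_jA_j$, and
\[
 \{m_j\mid j\in J\}=\{m_j\mid j\in\NN_0\}\cap\{n\in\ZZ\mid\xi n-\lfloor\xi n\rfloor\leq1/4\}
\]
is generalised polynomial. Thus $E$ is hereditary.

The set $E+E+E$ is generalised polynomial by Theorem \ref{thm:A}. The sums $m_j+m_l$ with $j<l$ are distinct, so $E_N=(E+E)\cap[0,N)$ has $\gg(\log N)^2$ elements for large $N$. Enumerate all pairs $(N_t,X_t)$ with $X_t\subset E_{N_t}$, and choose positive $a_t\in E$ such that the intervals $[a_t,a_t+N_t)$ are disjoint. The set $X=\bigcup_t(a_t+X_t)$ is contained in $E+E+E$, and its characteristic word has at least $2^{\abs{E_N}}$ subwords of length $N$. By Theorem \ref{thm:complexity}, $X$ is not generalised polynomial.
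\end{proof}

\end{document}
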